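\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\CO}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\Car}{{\mathsf C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Monodromy and singularities of rational curves]
{Monodromy and Singularities of Rational Curves on K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(X,L)$ be a general primitively polarized K3 surface of genus $g$, so
that $L^2=2g-2$. Each linear system $|dL|$ contains finitely many rational
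curves, and at least one of them is nodal. This existence theorem is due to
X.~Chen \cite{C1} for $g\ge 3$; see \cite{CGL} for $g=2$. When $X$ moves in
moduli these curves are permuted, and \cite{C1} proposes the following.

\begin{conj}[Chen]\label{conj}
For $g\ge 3$ and $d\ge 1$, the monodromy acts transitively on the rational
curves in $|dL|$. In particular, all of them are nodal.
\end{conj}

Most of what is known concerns $d=1$. In that case nodality was proved in
\cite{C2}, transitivity for $3\le g\le 11$, $g\ne 10$ in \cite{CD}, and
connectedness of the universal space of stable maps in \cite{Ke}. For
$h\ge 0$ let $V_h(dL)\subset|dL|$ be the Severi variety of integral nodal
curves of geometric genus $h$. Dedieu \cite{De} asked whether these varieties
sweep out an irreducible variety, the universal Severi variety, as $X$ varies.
Irreducibility on a fixed surface is studied for $d=1$ in \cite{BLC}.

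We have not been able to decide Conjecture \ref{conj} as stated. We show that
its conclusions fail in three closely related families, and we prove one
positive result that holds for all $d$.

The first family is the moduli space left out by the conjecture.

\begin{thm}\label{T:TWO}
Let $(X,L)$ be a general K3 surface of genus $2$. The monodromy is transitive
on the rational curves in $|dL|$ if and only if $d\le 2$.

More precisely, let $\iota$ be the involution of the double cover
$X\to\PP^2$. If $d\ge 3$ and $0\le h\le 3d-1$, then $V_h(dL)$ has a component
all of whose members are $\iota$-invariant, and a component whose general
member is not. Hence the universal Severi variety is reducible for these $d$
and $h$.
\end{thm}

The range $h\le 3d-1$ is the one predicted by a count of rational plane curves
tangent to the branch sextic. The work lies in producing nodal curves of both
kinds for every $d$. The theorem says nothing about the genera of order $d^2$
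that matter for the application to rational self-maps in \cite{De}.

The second family consists of the trigonal K3 surfaces, which are the
degenerations used in \cite{C1} to study nodality. Their Picard lattice has a
basis $D,F$ with
\[
F^2=0,\qquad D\cdot F=3,
\]
where $F$ is the fiber class of a genus one fibration. There are three such
lattices, according to $D^2$ modulo $6$, and each has an irreducible moduli
space of dimension $18$ \cite{Do}. Here transitivity fails even for primitive
classes, and there is no bound on the number of orbits.

\begin{thm}\label{T:TRIG}
For each of the three trigonal lattices and each $r\ge 1$, there is an integer
$l$ such that the rational curves in $|D+lF|$ on a general trigonal K3 surface
form more than $r$ monodromy orbits.
\end{thm}

The orbits are told apart by a rational self-map of the surface. That a
self-map should produce extra components of Severi varieties is an idea of
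Dedieu \cite{De}, and applying multiplication maps to multisections goes back
to \cite{BT}.

The third family shows that nodality itself can fail on a general lattice
polarized surface.

\begin{prop}\label{P:CUSP}
There is a three-dimensional component of a moduli space of lattice polarized
K3 surfaces of Picard rank $17$ whose general member contains a rational curve,
in a primitive ample class, with two ordinary cusps.
\end{prop}

The cusps are forced by a symplectic automorphism of order $5$. Symmetry is
also the source of the non-nodal curves on general abelian surfaces found in
\cite{KL}. The prime $5$ appears again in our positive result, which holds for
curves of any degree.

\begin{thm}\label{T:CAR}
Let $X$ be a non-ordinary K3 surface over an algebraically closed field of
characteristic $p$. Let $C\subset X$ be a reduced curve with rational
components, and let $\nu:\widetilde C\to X$ be its normalization. Suppose that
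$x\in C$ is
\begin{enumerate}
\item an ordinary cusp, and $p=5$; or
\item an ordinary tacnode, and $p=3$; or
\item an ordinary triple point, and $p=2$.
\end{enumerate}
Then $X$ has a first order deformation to which all line bundles extend, and
over which $\nu$ has no deformation that is trivial at $x$.
\end{thm}

Corollary \ref{C:RED} deduces a restriction on the reduction modulo $5$ of any
cuspidal counterexample to Conjecture \ref{conj}.

\medskip\noindent{\bf Conventions.}
\begin{enumerate}
\item The ground field is $\mathbb C$, except in \S\ref{s:cartier} and
\S\ref{s:charp}. A rational curve is integral.
\item A general member of a family is one outside a countable union of proper
subvarieties. We identify it with the geometric generic fiber when convenient.
Monodromy orbits are then orbits of the Galois group of the function field of
the base. In a lattice polarized family the monodromy fixes the lattice.
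\item A map from a nodal curve to a smooth surface is unramified if it is an
immersion on each branch and the two branches at each node have distinct
tangent directions in the surface.
\end{enumerate}

\section{Preliminaries}

We collect here three standard tools.

\subsection{Deformation of isolated stable maps}

Let $\Def(X)$ be the Kuranishi space of a K3 surface $X$. It is smooth of
dimension $20$. For independent algebraic classes $\beta_1,\dots,\beta_k$, let
$\Def(X,\beta_1,\dots,\beta_k)$ be the smooth germ of codimension $k$ on which
they remain algebraic. At a general point of this germ they span
$\Pic\otimes\BQ$. The following lemma is well known; see \cite{BHT},
\cite{LL} and \cite[Chapter 13]{H}.

\begin{lem}\label{L:DEF}
Let $f:\Gamma\to X$ be a stable map of genus $0$ and class $\beta\ne 0$ to a
projective K3 surface.
\begin{enumerate}
\item If $f$ is isolated among stable maps to $X$, then it deforms to every
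nearby surface in $\Def(X,\beta)$.
\item If $f$ is unramified, then it is isolated, and its deformation to each
nearby surface in $\Def(X,\beta)$ is unique and unramified.
\end{enumerate}
\end{lem}

\begin{proof}
The space of stable maps to the fibers of the Kuranishi family has dimension
at least $20-1=19$ at $f$. If $f$ is isolated, this germ is finite over
$\Def(X)$. Its image lies in the irreducible $19$-dimensional germ
$\Def(X,\beta)$, and so equals it.

If $f$ is unramified, its normal bundle is $\omega_\Gamma$, which has no
sections. So the space of stable maps is unramified over $\Def(X)$ at $f$.
This gives (2), as being an unramified map is an open condition.
\end{proof}

Two remarks will be used with this lemma. First, a node divides $\Gamma$ into
two subcurves, and it can survive in a deformation only if their classes
remain algebraic. Second, an unramified map from $\PP^1$ is birational onto
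its image, because $\PP^1$ has no nontrivial \'etale covers.

\subsection{Smoothing of nodes}\label{s:nodes}

Let $C$ be a nodal rational curve on a K3 surface $X$. Choose $h$ of its
nodes, and let $C'$ be the normalization of $C$ at all the others. The
deformations of $C$ in $|C|$ that preserve the other nodes form a smooth germ
of dimension $h$, and its general member is a nodal curve of geometric genus
$h$ \cite{T}. The tangent space of the germ is the space of sections of the
normal bundle of $C'\to X$, namely
\begin{equation}\label{E:TAN}
H^0(C',\omega_{C'})\otimes H^0(X,K_X)^\vee .
\end{equation}
Every component of the Severi variety of genus $h$ has dimension $h$.

\subsection{The Cartier operator}\label{s:cartier}

On a smooth variety over an algebraically closed field of characteristic $p$,
the Cartier operator $\Car$ sends closed $i$-forms to $i$-forms. It is
additive, it commutes with pullback, and its kernel is the sheaf of locally
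exact forms \cite[Theorem 7.2]{Ka}. On a curve every $1$-form is closed, and
\begin{equation}\label{E:CAR}
\Car\Bigl(\sum_{n\ge0} c_nt^n\,dt\Bigr)=\sum_{n\ge0} c_{np+p-1}^{1/p}\,t^n\,dt .
\end{equation}
A K3 surface with nonzero regular $2$-form $\omega$ is non-ordinary exactly
when $\Car\omega=0$.

\section{Rational Curves on a General Double Plane}

We prove Theorem \ref{T:TWO} by deforming twice. The first deformation
produces a reducible nodal curve in $|dL|$ that is $\iota$-invariant. The
second smooths just enough of its nodes to make it irreducible, and these
nodes can be chosen symmetrically or not.

\subsection{A sextic with four tritangent lines}

Take general linear forms $\ell_0,\ell_1,\ell_2,\ell$, a general quadric $Q$
and a general cubic $G$ on $\PP^2$, and let $X_0$ be the double plane
\[
w^2=G^2+\ell_0\ell_1\ell_2\ell\, Q .
\]
By Bertini's theorem the branch sextic is smooth away from the twelve points
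$G=\ell_0\ell_1\ell_2\ell=0$. It is smooth at these points too, because the
second term has nonzero differential there. So $X_0$ is a K3 surface of genus
$2$. It contains the smooth rational curves
\[
R_i=\{\ell_i=0,\ w=G\}\quad(i\in\BZ/3),\qquad S=\{\ell=0,\ w=G\}.
\]
We write $R_i'=\iota R_i$ and $S'=\iota S$, so that $R_i+R_i'$ and $S+S'$
belong to $|L|$.

The union of these eight curves is nodal, with the following intersections.
\begin{enumerate}
\item Any two of $R_0,R_1,R_2,S$ meet at one point, and so do their
conjugates. The double cover is \'etale at these points.
\item Each of the four curves meets its own conjugate at three points, all
fixed by $\iota$. At such a point $w-G$ and $w+G$ are local coordinates on
$X_0$.
\item There are no other intersections.
\end{enumerate}
The triangle $E=R_0+R_1+R_2$ therefore satisfies
\begin{equation}\label{E:E}
E\cdot R_i=0,\qquad E\cdot L=E\cdot S=3 .
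\end{equation}

The classes $L,S,R_0,R_1,R_2$ are linearly independent. Indeed, suppose that
$aL+bS+\sum c_iR_i=0$. Intersecting with $E$ gives $b=-a$. Intersecting with
the $R_i$ then shows that all $c_i$ have the same value $c$. Intersecting with
$L$ and $S$ gives $a+3c=0$ and $3a+3c=0$, so $a=c=0$.

\subsection{Winding around the triangle}

Chains that wind around a cycle of rational curves occur in the work of Bryan
and Leung \cite{BL}. We use one to obtain a smooth rational curve of large
degree that is transverse to its conjugate.

\begin{prop}\label{P:WIND}
Let $e\ge 2$ be prime to $3$. There is a double plane $X_1$ near $X_0$ that
contains a deformation of $S$, again denoted $S$, and a smooth rational curve
$T$ with the following properties, where $T'=\iota T$.
\begin{enumerate}
\item $T+T'\in|eL|$, $T\cdot S=e$, and $T\cdot E=0$ in cohomology.
\item $T\cup T'\cup S\cup S'$ is nodal.
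\item $T\cap T'$ contains $3e$ fixed points of $\iota$, and $S\cap S'$
consists of three fixed points.
\item If $e\ge 4$, then $T\cap T'$ contains a point that is not fixed.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma=A_1\cup\dots\cup A_e$ be a chain of projective lines. Define
$f:\Gamma\to X_0$ by mapping $A_k$ isomorphically onto $R_{k \bmod 3}$, with
the node $A_k\cap A_{k+1}$ going to the corresponding vertex of $E$. This map
is unramified. Let $P_k$ be the class of the image cycle of
$A_1\cup\dots\cup A_k$. Then $P_e$ is $mE+R_1$ or $mE+R_1+R_2$ for some $m$.
Hence $P_e^2=-2$, and in particular $P_e$ is primitive.

Let $X_1$ be a general point of $\Def(X_0,L,S,P_e)$ close to $X_0$. It is a
double plane. By Lemma \ref{L:DEF} the curve $S$ deforms to it, and $f$
deforms to an unramified map $f_1$. If the $k$-th node survived, $P_k$ would
lie in the rational span of $L$, $S$ and $P_e$. By the independence proved
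above, $P_k$ would then be a rational multiple of $P_e$. This is impossible,
since $P_e$ is primitive and $0<L\cdot P_k<L\cdot P_e$. So the source of $f_1$
is $\PP^1$, and $f_1$ is birational onto a curve $T$ of class $P_e$. As
$T^2=-2$, the curve $T$ is smooth and $f_1$ is an embedding. This proves (1).

Consider the pairs $(a,b)\in\Gamma\times\Gamma$ with $f(a)=\iota f(b)$. There
are finitely many. In each of them $a$ and $b$ are smooth points of $\Gamma$,
and the two branches are transverse. By properness and the implicit function
theorem, they correspond bijectively to the pairs with $f_1(a)=\iota f_1(b)$,
and the branches stay transverse. So $T$ meets $T'$ transversely. The same
argument applies to every other pair among $T,T',S,S'$. No three of these
curves have a common point, because no three of $E,\iota E,S,S'$ do. This
proves (2).

The bijection of pairs commutes with $(a,b)\mapsto(b,a)$, so it preserves the
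condition $a=b$. There are three pairs with $a=b$ on each $A_k$, and they give
$3e$ fixed points in $T\cap T'$. The same reasoning applies to $S\cap S'$,
which proves (3). If $e\ge4$, there is a pair with $a\in A_1$ and $b\in A_4$.
It gives a point $f_1(a)=\iota f_1(b)$ with $a\ne b$, and this point is not
fixed because $f_1$ is injective.
\end{proof}

\subsection{End of the proof of Theorem \ref{T:TWO}}

Let $d\ge 3$. We choose an invariant nodal curve $C_1\in|dL|$ on a double
plane $X_1$, together with two sets of nodes $\Sigma^+$ and $\Sigma^-$.

If $3\nmid d$, apply Proposition \ref{P:WIND} with $e=d\ge4$ and put
$C_1=T\cup T'$. Let $\Sigma^+$ consist of one fixed point of $T\cap T'$, and
let $\Sigma^-$ consist of one point of $T\cap T'$ that is not fixed.

If $3\mid d$, apply it with $e=d-1\ge 2$ and put $C_1=S\cup T\cup T'\cup S'$.
Choose a fixed point $q\in T\cap T'$ and distinct points $a,b\in S\cap T$, and
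let
\[
\Sigma^+=\{a,q,\iota a\},\qquad \Sigma^-=\{a,q,\iota b\}.
\]

In both cases $\Sigma^+$ is invariant and $\Sigma^-$ is not. Let $f^\pm$ be
the normalization of $C_1$ at all nodes outside $\Sigma^\pm$. It is an
unramified stable map whose source is a chain of projective lines. We have
$\iota\circ f^+\cong f^+$ and $\iota\circ f^-\not\cong f^-$.

Let $X$ be a general double plane near $X_1$, so that $\Pic X=\BZ L$. By Lemma
\ref{L:DEF}, each $f^\pm$ has a unique deformation $f^\pm_X$ to $X$. We claim
that no node of the source survives. The classes $T$ and $S$ have negative
square, so they are not multiples of $L$. In the second case, if $S+T$ were a
multiple of $L$, then \eqref{E:E} would force $S+T=L$, whereas
$L\cdot(S+T)=d>2$. Up to conjugation, every node cuts off one of these
classes, and the claim follows.

Thus $f^\pm_X$ is the normalization of a rational curve $C^\pm\in|dL|$. These
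curves are small deformations of $C_1$, so they are nodal. By uniqueness
$\iota\circ f^+_X\cong f^+_X$, and $C^+$ is invariant. The stable maps
$\iota\circ f^-_X$ and $f^-_X$ are distinct, being close to distinct stable
maps. Since both are normalizations of their images, $C^-$ is not invariant.
The monodromy commutes with $\iota$, so $C^+$ and $C^-$ lie in different
orbits. This is the case $h=0$.

By Proposition \ref{P:WIND}(3), the curve $C_1$ has $3d$ nodes that are fixed
by $\iota$, with the two branches exchanged. One of them belongs to
$\Sigma^+$, and the other $3d-1$ persist on $C^+$. Choose $h$ of these and
form the germ of \S\ref{s:nodes}, on which $\iota$ acts. If $x_j$ and
$\iota x_j$ are the points of $\PP^1$ over the $j$-th chosen node, then
$H^0(\omega_{C'})$ is spanned by the forms with residue $1$ at $x_j$ and $-1$
at $\iota x_j$. So $\iota$ acts by $-1$ on $H^0(\omega_{C'})$. It also acts by
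$-1$ on $H^0(K_X)$, and hence trivially on \eqref{E:TAN}. An involution of a
smooth germ that is trivial on the tangent space is the identity. We obtain a
component of $V_h(dL)$ that consists of invariant curves. Smoothing any $h$
nodes of $C^-$ gives members of $V_h(dL)$ that are not invariant.

Finally let $d\le 2$. Every member of $|dL|$ is then pulled back from $\PP^2$,
and an integral member is the preimage of a line or a smooth conic $\Delta$.
This preimage is a rational curve exactly when the sextic restricts to
$\Delta\cong\PP^1$ as $U^2V$, where $U$ is a nonzero binary form and $V$ is a
binary quadratic form with distinct roots. Such binary forms make up an
irreducible set, restriction of sextics to $\Delta$ is a surjective linear
map, and the curves $\Delta$ form one orbit of $\mathrm{GL}_3$. So the pairs
consisting of a sextic and such a $\Delta$ form an irreducible variety, and
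the monodromy is transitive. \qed

\section{Rational Curves on Trigonal K3 Surfaces}

\subsection{The depth of a trisection}

Let $X$ be a general trigonal K3 surface. Define a rational map
$\mu:X\dashrightarrow X$ on the smooth fibers $F_u$ by the linear equivalence
\[
\mu(x)\sim D|_{F_u}-2x .
\]
If $F_u$ is embedded by $D$ as a plane cubic, $\mu(x)$ is the residual
intersection with the tangent line at $x$. The map does not change when $D$ is
replaced by $D+lF$.

By a trisection we mean a rational curve $M$ with $M\cdot F=3$. The degree of
every curve on $X$ against $F$ is a multiple of $3$. Hence $\mu$ maps a
trisection birationally onto a trisection. The \emph{depth} of $M$ is the
supremum of the integers $k\ge0$ such that $M=\mu^k(M')$ for some trisection
$M'$. Since $\mu$ is defined over the base of the family, the depth is
constant on monodromy orbits. We will find trisections of depths
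$0,1,\dots,r$ in one linear system.

\subsection{Specialization to a surface with many sections}

Fix $m\in\{2,3,4\}$. Let $W=\BZ^5$ with the quadratic form
$|v|^2=2m\sum v_i^2$, and let $w$ be its first basis vector. There is a K3
surface $X_0$ with Picard lattice $U\oplus W(-1)$, where $U$ is the hyperbolic
plane \cite[Corollary 2.9]{Mo}. Choose a basis $s_0,F$ of $U$ with
$s_0^2=-2$, $s_0\cdot F=1$ and $F^2=0$. After reflections and a change of sign
we may assume that $F$ is nef, so that it defines an elliptic fibration.

As $W$ has no vector of square $2$, all fibers are integral. The sections are
therefore exactly the classes of square $-2$ and degree $1$ against $F$,
namely
\[
s_v=s_0+\tfrac12|v|^2F+v\qquad(v\in W).
\]
This identifies $W$ with the Mordell--Weil group, and
\begin{equation}\label{E:SEC}
s_v\cdot s_{v'}=\tfrac12|v-v'|^2-2 .
\end{equation}

Put $D=3s_0+w$. The classes $D$ and $F$ span a primitive sublattice, with
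$D\cdot F=3$ and $D^2=-18-2m$. The three values of $m$ give the three trigonal
lattices. The class $D+lF$ is ample for large $l$, so $\Def(X_0,D,F)$ is the
germ of an algebraic family $\X\to B$ with $B$ irreducible. Its general member
is a general trigonal K3 surface.

After shrinking $B$, the genus one fibration extends to $\X$ and all its
fibers are integral. The smooth locus $\X^\circ$ of this fibration is
canonically the relative $\Pic^1$. So $\mu$ is a morphism
$\X^\circ\to\X^\circ$. On the sections of $X_0$ it acts by
\begin{equation}\label{E:MU}
v\longmapsto w-2v .
\end{equation}

\subsection{Proof of Theorem \ref{T:TRIG}}

For a triple $\tau=(a,b,c)\in W^3$ with $a+b+c=w$, put
$N(\tau)=|a|^2+|b|^2+|c|^2$. Then
\[
s_a+s_b+s_c=D+\tfrac12N(\tau)F .
\]
By \eqref{E:MU}, the triple $\mu(\tau)$ again has sum $w$, and
\[
N(\mu(\tau))=4N(\tau)-|w|^2 .
\]

Define $n_0=1$ and $n_{j+1}=4n_j+1$. By the four square theorem there are
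vectors $z_j\in W$ orthogonal to $w$ with $|z_j|^2=n_j|w|^2$. Let
$\tau_j=(z_j,w,-z_j)$. Then $N(\tau_j)=(2n_j+1)|w|^2$, and therefore
$N(\mu(\tau_j))=N(\tau_{j+1})$. It follows that
\begin{equation}\label{E:SAME}
N(\mu^{r-j}(\tau_j))=N(\tau_r)\qquad(0\le j\le r).
\end{equation}

By \eqref{E:SEC}, the section $s_w$ meets both $s_{z_j}$ and $s_{-z_j}$. So
there is a stable map $f_j$ of genus $0$ with image cycle
$s_{z_j}+s_w+s_{-z_j}$. There are only finitely many such maps: the source
consists of one copy of each section and at most one contracted component,
which is trivalent, and the nodes go to intersection points of the sections.
By Lemma \ref{L:DEF}, $f_j$ lies in an irreducible family of stable maps that
dominates $B$.

The general member of this family has no component that maps onto a fiber,
because $f_j$ has none. Its degree against $F$ is $3$, so its image cycle is a
single trisection $M_j$. The image of $f_j$ lies in $\X^\circ$, so we may
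compose the nearby members of the family with $\mu^{r-j}$. By \eqref{E:SAME},
the trisections
\[
\mu^{r-j}(M_j)\qquad(0\le j\le r)
\]
all belong to $|D+lF|$, where $l=\frac12N(\tau_r)$.

It remains to show that the depth of $\mu^{r-j}(M_j)$ is exactly $r-j$.
Otherwise we could write $\mu^{r-j}(M_j)=\mu^{k}(M')$ with $k=r-j+1$, for a
trisection $M'$ of the geometric generic fiber. Specialize along a valuation
centered at $f_j$, and let $M_0'\subset X_0$ be the limit of $M'$.

The curve $M_0'$ cuts a divisor of degree $3$ on the generic fiber of
$X_0\to\PP^1$. The map $\mu^k$ pushes this divisor forward to the sum of the
three distinct rational points given by $\mu^{r-j}(\tau_j)$. So the divisor
consists of three geometric points on which $\mu^k$ is injective. Each of them
is therefore fixed by the Galois group, and is a section. By \eqref{E:MU}, the
differences between the entries of $\mu^{r-j}(\tau_j)$ then lie in $2^kW$. One
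of these differences is $(-2)^{k-1}(w-z_j)$, and the first coordinate of
$w-z_j$ is $1$. This is a contradiction.

The $r+1$ curves have different depths, so they lie in different orbits. \qed

\section{Singularities Other Than Nodes}

\subsection{Cusps forced by an automorphism}

We prove Proposition \ref{P:CUSP}. Consider the double planes $w^2=\Phi$,
where
\[
\Phi=a_0x_0^6+a_1x_0^4x_1x_2+a_2x_0^2x_1^2x_2^2+a_3x_1^3x_2^3
+a_4x_0x_1^5+a_5x_0x_2^5 .
\]
This family is known from the study of symplectic automorphisms \cite{GS}. The
base points of the linear system of sextics are $(0:1:0)$ and $(0:0:1)$, and a
general member is smooth at both. By Bertini's theorem it is smooth
everywhere.

Let $\zeta$ be a primitive fifth root of unity. The matrix
$\sigma=\mathrm{diag}(1,\zeta,\zeta^{-1})$ preserves $\Phi$ and has
determinant $1$, so it defines a symplectic automorphism of order $5$. By
Nikulin \cite{N}, the orthogonal complement of its invariant lattice is a
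negative definite sublattice of rank $16$ in the Picard group. Hence the
Picard rank is at least $17$.

Only finitely many linear maps preserve a smooth sextic form, and the
centralizer of $\sigma$ in $\mathrm{GL}_3$ is the diagonal torus. So each
fiber of the moduli map is a finite union of orbits of this torus, and the
family has $6-3=3$ moduli. Its general member therefore has Picard rank
exactly $17$, and the family is dense in a component of the corresponding
moduli space of lattice polarized surfaces.

The member of $|L|$ over the line $x_0=0$ is the curve
\[
w^2=a_3x_1^3x_2^3 .
\]
It is rational, with an ordinary cusp over each of the two base points. \qed

\subsection{Characteristics $2$, $3$ and $5$}\label{s:charp}

We prove Theorem \ref{T:CAR}. Since $\Car\omega=0$, we can write
$\omega=d\theta_i$ on the members $U_i$ of an affine cover of $X$. The
differences $\theta_i-\theta_j$ are closed, so the forms
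\[
\xi_{ij}=\Car(\theta_i-\theta_j)
\]
define a class $\xi\in H^1(X,\Omega_X)$. Classes of this kind occur in the
study of the height stratification \cite{GK}. Write
$\xi_{ij}=\omega(v_{ij},\cdot)$, and let $X_\xi$ be the first order
deformation given by the vector fields $v_{ij}$.

For any map $\nu$ from a smooth curve to $X$ we have
\begin{equation}\label{E:KEY}
\nu^*\xi_{ij}=\Car(\nu^*\theta_i)-\Car(\nu^*\theta_j).
\end{equation}
In particular $\xi$ restricts to zero in $H^1(H,\Omega_H)$ for every smooth
curve $H\subset X$, which means that $\xi\cdot c_1(H)=0$. Smooth curves
generate $\Pic X$, so every line bundle extends to $X_\xi$.

Now let $\nu:\widetilde C\to X$ be as in the theorem. Suppose that
$\nu^*\xi_{ij}=\eta_i-\eta_j$ for regular $1$-forms $\eta_i$ on
$\nu^{-1}(U_i)$. By \eqref{E:KEY}, the forms $\eta_i-\Car(\nu^*\theta_i)$ glue
to a regular $1$-form on $\widetilde C$. This form is zero because the
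components are rational. Hence
\begin{equation}\label{E:ETA}
\eta_i=\Car(\nu^*\theta_i).
\end{equation}

The curve $\widetilde C$ is rigid, so a deformation of $\nu$ over $X_\xi$ is
given by sections $u_i$ of $\nu^*T_X$ with $u_i-u_j=\nu^*v_{ij}$. It yields
forms $\eta_i=\omega(u_i,d\nu)$ as above. The deformation is trivial at $x$
if, near the points over $x$, the section $u_i$ is the sum of the pullback of
a formal vector field $v$ on $X$ and a vector field tangent to $\widetilde C$.
In that case $\eta_i$ is the pullback of the $1$-form $\omega(v,\cdot)$. By
\eqref{E:ETA}, it is therefore enough to show that $\Car(\nu^*\theta_i)$ is
not the pullback of a formal $1$-form at $x$.

Choose formal coordinates $y,z$ at $x$ in which the branches are as in the
table below. For a $1$-form $\eta$ on the branches, let $c_n^{(k)}$ be the
coefficient of $t^n\,dt$ on the $k$-th branch, and define $\lambda_n(\eta)$ by
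the third column. Write $\theta_i=A\,dy+B\,dz$. The last column is found by
substitution, with the partial derivatives evaluated at $x$.
\[
\begin{array}{c|c|c|c}
p&\text{branches}&\lambda_n&\lambda_{p-1}(\nu^*\theta_i)\\ \hline
5&(t^2,t^3)&c_n^{(1)}&2A_z+3B_y\\
3&(t,0),\ (t,t^2)&c_n^{(2)}-c_n^{(1)}&A_z+2B_y\\
2&(t,0),\ (0,t),\ (t,t)&c_n^{(3)}-c_n^{(2)}-c_n^{(1)}&A_z+B_y
\end{array}
\]
In each row, $\lambda_0$ vanishes on the pullback of every formal $1$-form.
The two coefficients in the last column add up to $p$, so that entry is a
nonzero multiple of $B_y-A_z$. This is nonzero because $\omega$ does not
vanish at $x$. By \eqref{E:CAR},
\begin{equation}\label{E:NZ}
\lambda_0\bigl(\Car(\nu^*\theta_i)\bigr)=\lambda_{p-1}(\nu^*\theta_i)^{1/p}\ne0 .
\end{equation}
This proves Theorem \ref{T:CAR}. \qed

\begin{cor}\label{C:RED}
Let $R$ be a discrete valuation ring whose fraction field $K$ has
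characteristic $0$ and whose residue field $k$ is algebraically closed of
characteristic $5$. Let $(\X,L)$ be a primitively polarized K3 surface over
$R$, with $5\nmid L^2$ and with $\X_k$ non-ordinary. Let $f:\PP^1_R\to\X$ be a
morphism whose relative differential vanishes along a section $x$. Suppose
that $f_k$ is the normalization of a curve with an ordinary cusp at $f_k(x)$.
Then $(\X_K,L)$ does not lie over the generic point of the moduli space over
$\BQ$.
\end{cor}

\begin{proof}
The module $H^1(\X,\Omega_{\X/R})$ is free and its formation commutes with
reduction, because $H^0$ and $H^2$ of the cotangent bundle vanish on every K3
surface \cite[Chapter 9]{H}. Lift the class $\xi$ of $\X_k$ to
$\tilde\xi\in H^1(\X,\Omega_{\X/R})$. Since $\xi\cdot c_1(L)=0$ and $L^2$ is a
unit, we can choose the lift with $\tilde\xi\cdot c_1(L)=0$.

Pullback by $f$ sends $\tilde\xi$ to the free module
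$H^1(\PP^1_R,\Omega_{\PP^1_R/R}(-x))$. If the image vanished over $k$, the
forms $\eta_i$ in \eqref{E:ETA} could be taken to vanish at $x$, contrary to
\eqref{E:NZ}. So the image is nonzero over $k$, and hence over $K$. A
deformation of $f_K$ in the direction $\tilde\xi$ would express
$f_K^*\tilde\xi$ as the coboundary of forms $\omega(u_i,df_K)$, all of which
vanish at $x$. So there is no such deformation.

Suppose that $(\X_K,L)$ lies over the generic point. As $K$ has characteristic
$0$, every first order deformation of $(\X_K,L)$ is then obtained by base
change along $K\to K[\varepsilon]$, $a\mapsto a+\varepsilon\,\delta a$, for
some derivation $\delta$ of $K$. The same base change deforms $f_K$, which is
a contradiction.
\end{proof}

The corollary does not exclude cusps on a general K3 surface, since a cusp may
become a worse singularity in every non-ordinary reduction.

\end{document}
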